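\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\title[Regularity and lifting for multivariate Mahler functions]{A short proof of the dichotomy and of the optimal lifting theorem for multivariate Mahler functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}
\newtheorem{nt}[theo]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\overline{\mathbb{Q}}}
\newcommand{\z}{\bm{z}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

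\begin{abstract}
Brechler proved that a Mahler function of several variables is rational or transcendental, and deduced that the lifting theorem of Adamczewski and Faverjon holds with polynomial coefficients. His proof uses heights, meromorphic continuation at every place of a number field, and a rationality theorem of Bell, Chen, Nguyen and Zannier. We prove both results, in the same generality, with none of these tools. We show that the derivatives of the integral elements of a Mahler extension have a weighted homogeneous common denominator, and we conclude by Liouville's theorem in one variable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An algebraic relation between power series $f_1(\z),\ldots,f_m(\z)$ in $\z=(z_1,\ldots,z_n)$ specializes to a relation between their values at an algebraic point $\al$. A lifting theorem asserts that every relation between the values arises in this way. This paper is concerned with the lifting theorem for Mahler functions.

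Let $T=(t_{ij})$ be a non-singular $n\times n$ matrix with entries in $\N$. It acts on points and on power series by
$$T\z=\Big(\prod_i z_i^{t_{i1}},\ldots,\prod_i z_i^{t_{in}}\Big),\qquad (Tf)(\z)=f(T\z)\,.$$
We call $f\in\A[[\z]]$ an \emph{$M_T$-function} when $f,Tf,T^2f,\ldots$ are linearly dependent over $\A(\z)$. Such functions are usually studied through \emph{$T$-Mahler systems}
\begin{equation}\label{eq:sys}
Y(\z)=A(\z)Y(T\z),\qquad A\in\GL_m(\A(\z))\,.
\end{equation}
A point $\al\in(\A^*)^n$ is \emph{regular} for \eqref{eq:sys} when $A$ is defined and invertible at each point $T^k\al$, $k\geq 0$. Transposes of matrices and vectors are written with a star.

\begin{defi}\label{defi:admi}
The pair $(T,\al)$ is \emph{admissible} when the following hold.
\begin{enumerate}
\item No eigenvalue of $T$ is zero or a root of unity, and $T^*$ has an eigenvector with positive coordinates for its spectral radius.
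\item The points $T^k\al$ tend to $\bm 0$.
\item For $\bm\mu\in\Z^n\setminus\{\bm 0\}$, the set of $k$ with $(T^k\al)^{\bm\mu}=1$ contains no infinite arithmetic progression.
\end{enumerate}
\end{defi}

This is the admissibility of \cite[Section 5]{AF26}, which is the one used in \cite{Br}. The transpose appears because the exponents of $T\z$ are written in rows in \cite{AF26}, and in columns here.

For $n=1$, the lifting theorem is due to Philippon \cite{Phil} and to Adamczewski and Faverjon \cite{AF17}, who refined a theorem of Ku.~Nishioka \cite{Ni90}. In several variables, Adamczewski and Faverjon \cite{AF26} lifted relations between values to relations whose coefficients are algebraic functions. They obtained polynomial coefficients under the assumption that $\A(\z,f_1,\ldots,f_m)$ is a \emph{regular} extension of $\A(\z)$, that is, one in which $\A(\z)$ is algebraically closed. Brechler removed this assumption \cite[Theorem 1.2]{Br}.

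\begin{theo}[Lifting Theorem]\label{thm:lift}
Let $Y=(f_1,\ldots,f_m)^*\in\A[[\z]]^m$ be a solution of \eqref{eq:sys}. Let $\al\in(\A^*)^n$ be a regular point such that $(T,\al)$ is admissible. If a homogeneous polynomial $P\in\A[X_1,\ldots,X_m]$ vanishes at $(f_1(\al),\ldots,f_m(\al))$, then some $Q\in\A[\z,X_1,\ldots,X_m]$, homogeneous in $X_1,\ldots,X_m$, satisfies
$$Q(\z,f_1(\z),\ldots,f_m(\z))=0\quad\text{and}\quad Q(\al,X_1,\ldots,X_m)=P(X_1,\ldots,X_m)\,.$$
\end{theo}

The series $f_i$ converge near $\bm 0$ (Proposition \ref{prop:conv}). As usual, their values at $\al$ are given by $Y(\al)=A(\al)\cdots A(T^{k-1}\al)Y(T^k\al)$ for large $k$.

The main step in \cite{Br} is a statement about functions alone, \cite[Theorem 1.6]{Br}, which holds for a wider class of matrices.

\begin{defi}
The class $\mathcal F$ consists of the non-singular matrices $T$ with entries in $\N$ such that $T^kz_i\neq z_i$ for all $i$ and all $k\geq1$.
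\end{defi}

\begin{theo}[Rational-transcendental dichotomy]\label{thm:dic}
For $T$ in the class $\mathcal F$, every $M_T$-function which is algebraic over $\A(\z)$ belongs to $\A(\z)$.
\end{theo}

Brechler first proves that the coefficients of an $M_T$-function are $S$-integers of a number field, and that the function is meromorphic on the complex and $p$-adic unit polydisks. For an integral $M_T$-function, the Riemann extension theorem and the factoriality of Tate algebras then bound the heights of the coefficients. Rationality follows from a theorem of Bell, Chen, Nguyen and Zannier \cite{BCNZ}, and regularity is deduced afterwards.

We prove regularity directly (Proposition \ref{prop:reg}), and obtain both theorems from it. Consider the elements $g$ of the extension that are integral over the ring of Laurent polynomials, and let $b$ be the least common denominator of their derivatives $z_i\partial g/\partial z_i$. There are three steps.
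\begin{enumerate}
\item By the chain rule, $b(T\z)$ divides $b(\z)$.
\item Hence $b$ is homogeneous for some positive integer weights $w_i$.
\item Hence a general curve $t\mapsto(x_1t^{w_1},\ldots,x_nt^{w_n})$ avoids the zeros of $b$ for $t\neq0$. Along this curve $g$ is entire, and so is a polynomial.
\end{enumerate}
This argument uses only textbook algebra and complex analysis in one variable. As in \cite{Br}, the passage from regularity to Theorem \ref{thm:lift} is made by quoting the theorem of Adamczewski and Faverjon, which we do not reprove. The $S$-integrality and meromorphy results of \cite{Br} are not needed, and we do not recover them.

Several ingredients come from earlier work. In one variable, it is classical to prove the dichotomy by playing the finitely many singularities of an algebraic function against the map $z\mapsto z^q$; see \cite{KeNi}, \cite[Theorem 5.1.7]{Ni96} and \cite{BCR}. Our first step is a multivariate form of that idea. The second step extends a divisibility lemma familiar in Mahler's method (Remark \ref{rk:monomial}). From \cite{Br} we take the statement and proof of Lemma \ref{lem:double}, the idea of passing to integral elements and using the factoriality of $\A[[\z]]$, and the idea of proving convergence through a recurrence on the coefficients. No result of \cite{Br} is assumed.

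\section{Notation and basic properties of monomial maps}

\subsection{Notation and standard facts}

\begin{nt}
For $\bm k\in\Z^n$, put $\z^{\bm k}=z_1^{k_1}\cdots z_n^{k_n}$ and $|\bm k|=k_1+\cdots+k_n$. Thus $|\cdot|$ is a linear form on $\Z^n$. We write $T(\bm k)$ for the product of $T$ with the column $\bm k$, so that $T\z^{\bm k}=\z^{T(\bm k)}$. The standard basis of $\Z^n$ is $\bm e_1,\ldots,\bm e_n$. We set
$$\Lambda=\A[z_1^{\pm1},\ldots,z_n^{\pm1}],\qquad \mathbb F=\Frac(\A[[\z]]),\qquad \theta_i=z_i\frac{\partial}{\partial z_i}\,.$$
Divisibility always refers to $\Lambda$, in which monomials are units.
\end{nt}

A non-singular $T$ sends distinct monomials to distinct monomials. It therefore acts injectively on $\A[[\z]]$ and extends to an endomorphism of the field $\mathbb F$. On this field, the chain rule reads
\begin{equation}\label{eq:chain}
\theta_i(Tg)=\sum_{j=1}^n t_{ij}\,T(\theta_jg)\,.
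\end{equation}

We use the following standard facts; see \cite[Chapter 5]{AM} and \cite{Lang} for the first two.
\begin{itemize}
\item[(F1)] The rings $\Lambda$ and $\A[[\z]]$ are factorial, hence integrally closed. An element algebraic over $\A(\z)$ is integral over $\Lambda$ if and only if its monic minimal polynomial has coefficients in $\Lambda$.
\item[(F2)] In a finitely generated extension of $\A(\z)$, the elements algebraic over $\A(\z)$ form a finite extension, and the elements integral over $\Lambda$ form a finitely generated $\Lambda$-module.
\item[(F3)] A series in $\C[[t]]$ which is algebraic over $\C(t)$ converges near $0$ (Puiseux).
\item[(F4)] If a matrix $N(t)$ is holomorphic on a disk, every local solution of $y'=N(t)y$ extends holomorphically to that disk (Cauchy).
\end{itemize}

\subsection{Two lemmas on the class $\mathcal F$}

The first lemma is \cite[Lemma 2.20]{Br}.

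\begin{lem}\label{lem:double}
If $T$ is in the class $\mathcal F$, then $|T^n(\bm k)|\geq2|\bm k|$ for all $\bm k\in\N^n$.
\end{lem}

\begin{proof}
It is enough to treat $\bm k=\bm e_i$. No column of $T$ is zero, so $|T^j(\bm e_i)|$ is non-decreasing in $j$. If $|T^n(\bm e_i)|=1$, then the $n+1$ vectors $T^j(\bm e_i)$, $0\leq j\leq n$, all belong to the standard basis, and two of them coincide. As $T$ is injective, $T^k(\bm e_i)=\bm e_i$ for some $k\geq1$, which is excluded.
\end{proof}

The second lemma provides the weights.

\begin{lem}\label{lem:weights}
Let $T$ be in the class $\mathcal F$, and let $b\in\Lambda\setminus\{0\}$ be divisible by $Tb$. Then there are integers $w_1,\ldots,w_n\geq1$ such that $w(\bm k)=w_1k_1+\cdots+w_nk_n$ takes the same value at all the exponents $\bm k$ occurring in $b$.
\end{lem}

\begin{proof}
By induction, $T^jb$ divides $b$ for every $j$. Define the $z_i$-width of a non-zero Laurent polynomial as the largest exponent of $z_i$ in it minus the smallest one. Widths add under multiplication, so those of $T^jb$ are at most those of $b$. Consequently, if $\bm k$ and $\bm k'$ occur in $b$, the sequence $T^j(\bm k-\bm k')$ is bounded in $\Z^n$. Since $T$ is injective, this sequence is purely periodic.

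Let $p\geq1$ be a common multiple of $n$ and of these finitely many periods, and define the linear form
$$w(\bm k)=|T^p(\bm k)|-|\bm k|\,.$$
It vanishes on all the differences $\bm k-\bm k'$ above, and $w(\bm e_i)\geq1$ by Lemma \ref{lem:double}.
\end{proof}

\begin{rk}\label{rk:monomial}
When no eigenvalue of $T$ is a root of unity, the first paragraph of the proof shows that $b$ has a single term. This case is classical (see \cite[Chapter 3]{Ni96}), and it suffices for Theorem \ref{thm:lift}. In the class $\mathcal F$ there are other possibilities: for $T\z=(z_1^2z_2,z_1z_2^2)$ and $b=z_1-z_2$, we have $Tb=z_1z_2b$.
\end{rk}

\section{Functional properties: regularity and convergence}

\subsection{Regularity of $T$-stable extensions}

The following proposition is the heart of the paper.

\begin{prop}[Regularity]\label{prop:reg}
Let $T$ be in the class $\mathcal F$, and let $\LL\subseteq\mathbb F$ be a finitely generated extension of $\A(\z)$ with $T\LL\subseteq\LL$. Then $\A(\z)$ is algebraically closed in $\LL$.
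\end{prop}

Let $\OO$ be the ring of elements of $\LL$ that are integral over $\Lambda$. Applying $T$ to a monic equation shows that $T\OO\subseteq\OO$. Every element of $\LL$ algebraic over $\A(\z)$ lies in $q^{-1}\OO$ for some non-zero $q\in\Lambda$, so it suffices to prove that $\OO=\Lambda$.

By (F2), we can write $\OO=\Lambda g_1+\cdots+\Lambda g_s$. After multiplication by a monomial, each $g_j$ is integral over $\A[\z]$. It then lies in $\A[[\z]]$, because this ring is integrally closed in $\mathbb F$. We fix such generators.

\begin{lem}\label{lem:den}
There is a non-zero $b\in\Lambda$, divisible by $Tb$, such that $b\,\theta_i\OO\subseteq\OO$ for all $i$.
\end{lem}

\begin{proof}
Let $H=\{\theta_ig : g\in\OO,\ 1\leq i\leq n\}$. Differentiating the minimal equation of $g\in\OO$ gives $\theta_ig\in\A(\z,g)$, so the elements of $H$ lie in $\LL$ and are algebraic over $\A(\z)$. Consider the ideal
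$$I=\{q\in\Lambda : qH\subseteq\OO\}\,.$$
By the Leibniz rule, $q$ lies in $I$ as soon as the finitely many elements $q\,\theta_ig_j$ are integral. Hence $I\neq0$.

If $h\in H$ has minimal polynomial $X^d+a_1X^{d-1}+\cdots+a_d$ over $\A(\z)$, then by (F1) the product $qh$ is integral exactly when $q^la_l\in\Lambda$ for all $l$. Membership of $q$ in $I$ therefore amounts to a lower bound on the multiplicity in $q$ of each irreducible element of $\Lambda$. The greatest common divisor $b$ of the elements of $I$ satisfies these bounds, so $I=b\Lambda$.

It remains to prove that $Tb$ divides $b$. Let $U$ be a set of representatives of the finite group $\Z^n/T(\Z^n)$. Sorting the terms of $b$ by the class of their exponent, we write
$$b=\sum_{\bm r\in U}\z^{\bm r}\,Tb_{\bm r},\qquad b_{\bm r}\in\Lambda\,.$$
We show that every $b_{\bm r}$ lies in $I$. Then $b$ divides every $b_{\bm r}$, so $Tb$ divides every term of this sum, as required.

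For $g\in\OO$ we have $Tg\in\OO$, and so $b\,\theta_i(Tg)\in\OO$ for all $i$. The matrix $T$ is invertible over $\Q$, so \eqref{eq:chain} gives
$$b\cdot Th\in\OO\qquad\text{for all }h\in H\,.$$
Let $\Gamma$ be the group of $\bm\zeta\in(\A^*)^n$ with $T\bm\zeta=(1,\ldots,1)$, which is the character group of $\Z^n/T(\Z^n)$. For $\bm\zeta\in\Gamma$, the automorphism $z_i\mapsto\zeta_iz_i$ of $\mathbb F$ preserves $\Lambda$ and fixes $Th$. Hence $b(\zeta_1z_1,\ldots,\zeta_nz_n)\cdot Th$ is integral over $\Lambda$. By orthogonality of characters, so is
$$\frac{\z^{-\bm r}}{\#\Gamma}\sum_{\bm\zeta\in\Gamma}\bm\zeta^{-\bm r}\,b(\zeta_1z_1,\ldots,\zeta_nz_n)\cdot Th=T(b_{\bm r}h)\,.$$
Now $\Lambda$ is a finite module over its subring $T\Lambda$, with generators $\z^{\bm r}$, $\bm r\in U$. So $T(b_{\bm r}h)$ is integral over $T\Lambda$. Since $T$ is injective, $b_{\bm r}h$ is integral over $\Lambda$. This holds for every $h\in H$, and thus $b_{\bm r}\in I$.
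\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Take $b$ from Lemma \ref{lem:den} and then $w$ from Lemma \ref{lem:weights}. Let $e$ be the value of $w$ at the exponents of $b$. Put $\theta=w_1\theta_1+\cdots+w_n\theta_n$ and $G=(g_1,\ldots,g_s)^*$. Since $b\,\theta g_j\in\OO$ for all $j$, there is a matrix $M$ with entries in $\Lambda$ such that
\begin{equation}\label{eq:pde}
b\,\theta G=MG\,.
\end{equation}
Write $G=\sum_{l\geq0}G_l$, where $G_l$ collects the terms whose exponent satisfies $w(\bm k)=l$. The weights are positive, so each $G_l$ is a vector of polynomials.

Fix $\bm x\in(\C^*)^n$ with $b(\bm x)\neq0$, and substitute $z_i=x_it^{w_i}$. Then $G$ becomes $y(t)=\sum_lG_l(\bm x)t^l\in\C[[t]]^s$, and \eqref{eq:pde} becomes
\begin{equation}\label{eq:ode}
b(\bm x)\,t^{e+1}\,y'(t)=M(x_1t^{w_1},\ldots,x_nt^{w_n})\,y(t)\,.
\end{equation}
Moreover, the monic equations of the $g_j$ over $\A[\z]$ become monic equations for the coordinates of $y$. Their coefficients are polynomials in $t$ of degree at most $D$, for some $D$ independent of $\bm x$.

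By (F3), the radius of convergence of $y$ is positive. The only possible singularity of \eqref{eq:ode} in $\C$ is $t=0$. If the radius were finite, (F4) would extend $y$ across every point of its circle of convergence, which is impossible. So $y$ is entire.

A root of $X^d+c_1X^{d-1}+\cdots+c_d$ has modulus at most $1+\max|c_i|$. Hence $y(t)=O(|t|^D)$ as $t\to\infty$, and Liouville's theorem gives $G_l(\bm x)=0$ for all $l>D$. As $\bm x$ ranges over a dense subset of $\C^n$, we get $G_l=0$ for $l>D$. Thus the $g_j$ are polynomials, and $\OO=\Lambda$.
\end{proof}

\subsection{Convergence of formal solutions}

Theorem \ref{thm:lift} is stated for formal series, whereas \cite{AF26} deals with convergent ones. The next result closes this gap. It corresponds to the complex case of \cite[Proposition 3.3]{Br}, and irrational weights shorten the proof.

\begin{prop}[Convergence]\label{prop:conv}
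For $T$ in the class $\mathcal F$, every solution $Y\in\A[[\z]]^m$ of \eqref{eq:sys} converges near $\bm 0$.
\end{prop}

\begin{proof}
Iterating \eqref{eq:sys} and clearing denominators, we get $p(\z)Y(\z)=B(\z)Y(T^n\z)$, where $p=\sum p_{\bm j}\z^{\bm j}$ is a non-zero polynomial and $B=\sum B_{\bm j}\z^{\bm j}$ is a polynomial matrix. Choose real numbers $\omega_1,\ldots,\omega_n\in[2,3]$ that are linearly independent over $\Q$, and put $\omega(\bm k)=\sum\omega_ik_i$. By Lemma \ref{lem:double},
$$\omega(T^n(\bm l))\geq2|T^n(\bm l)|\geq4|\bm l|\geq\tfrac43\,\omega(\bm l)\qquad(\bm l\in\N^n)\,.$$
A single exponent $\bm\nu$ of $p$ minimizes $\omega$, and the others satisfy $\omega(\bm j)\geq\omega(\bm\nu)+\varepsilon$ for some $\varepsilon>0$. Writing $Y=\sum y_{\bm k}\z^{\bm k}$ and comparing the coefficients of $\z^{\bm k+\bm\nu}$, we find
$$p_{\bm\nu}\,y_{\bm k}=-\sum_{\substack{\bm j+\bm l=\bm k+\bm\nu\\ \bm j\neq\bm\nu}}p_{\bm j}\,y_{\bm l}+\sum_{\bm j+T^n(\bm l)=\bm k+\bm\nu}B_{\bm j}\,y_{\bm l}\,.$$
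Here $\bm j$ runs over the finitely many exponents of $p$ or of $B$, and it determines $\bm l$. In the first sum, $\omega(\bm l)\leq\omega(\bm k)-\varepsilon$. In the second, $\omega(\bm l)\leq\frac34(\omega(\bm k)+\omega(\bm\nu))$, which is also at most $\omega(\bm k)-\varepsilon$ once $\omega(\bm k)\geq3\omega(\bm\nu)+4\varepsilon$. So there is $C\geq1$ such that, for all but finitely many $\bm k$,
$$\|y_{\bm k}\|\leq C\max\{\|y_{\bm l}\| : \omega(\bm l)\leq\omega(\bm k)-\varepsilon\}\,.$$
Let $C_0$ bound $\|y_{\bm k}\|$ for the exceptional $\bm k$. Induction on $\omega(\bm k)$ gives $\|y_{\bm k}\|\leq C_0C^{\omega(\bm k)/\varepsilon}\leq C_0C^{3|\bm k|/\varepsilon}$ for all $\bm k$, which proves convergence.
\end{proof}

\begin{rk}
No arithmetic property of the coefficients has been used. Both propositions of this section, and hence Theorem \ref{thm:dic}, hold with the same proofs when $\A$ is replaced by $\C$.
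\end{rk}

\section{Proofs of Theorem \ref{thm:dic} and Theorem \ref{thm:lift}}

\begin{proof}[Proof of Theorem \ref{thm:dic}]
Let $f$ be an $M_T$-function. For some $m$, the series $T^{m+1}f$ is an $\A(\z)$-linear combination of $f,\ldots,T^mf$. The field $\LL=\A(\z,f,Tf,\ldots,T^mf)$ is then stable under $T$. If $f$ is algebraic over $\A(\z)$, Proposition \ref{prop:reg} gives $f\in\A(\z)$.
\end{proof}

For Theorem \ref{thm:lift} we need the conditional statement that is also the starting point of \cite{Br}.

\begin{theo}[Adamczewski and Faverjon {\cite[Theorem 3.3]{AF26}}]\label{thm:AF}
The conclusion of Theorem \ref{thm:lift} holds if, in addition to the hypotheses of that theorem,
\begin{enumerate}
\item the series $f_1,\ldots,f_m$ converge near $\bm 0$;
\item $\A(\z,f_1,\ldots,f_m)$ is a regular extension of $\A(\z)$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
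An equality $T^kz_i=z_i$ with $k\geq1$ would make $1$ an eigenvalue of $T^k$, which admissibility forbids. So $T$ is in the class $\mathcal F$, and condition (1) of Theorem \ref{thm:AF} follows from Proposition \ref{prop:conv}. Since $Y(T\z)=A(\z)^{-1}Y(\z)$, the field $\A(\z,f_1,\ldots,f_m)$ is stable under $T$, and condition (2) follows from Proposition \ref{prop:reg}.
\end{proof}

\end{document}
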